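\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Mst}{M_{\mathrm{st}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sA}{\mathcal A}
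\newcommand{\sE}{\mathcal E}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}

\begin{document}
\title[Strict descent of stringy motives]{On the strict descent of stringy motives in arbitrary dimension and characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kawamata log terminal, stringy motive, \'etale fundamental group, foliation.}
\subjclass[2020]{14E18, 14E20, 14B05, 14G17}

\begin{abstract}
Carvajal-Rojas and Yasuda showed that the stringy motive of a KLT pair of dimension at most $3$ drops strictly along a ramified Galois quasi-\'etale cover, provided that the Galois group is a $p$-group for threefolds of characteristic $p=2,3,5$. We remove the restrictions on the dimension, the characteristic and the group. We assume a log resolution that also resolves the ideal of one branch point, which always exists for threefolds and in characteristic zero. The main step is a positive characteristic version of the Koll\'ar--Takayama theorem: the fiber of such a resolution is simply connected.
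\end{abstract}
\maketitle

\section{Introduction}

Over the complex numbers, resolving a Kawamata log terminal (KLT) singularity does not change the fundamental group. This theorem of Koll\'ar and Takayama \cite{Kol93,Tky03} rests on vanishing theorems. Those fail in positive characteristic, where KLT singularities need not even be Cohen--Macaulay \cite{Tot19}. The lack of a substitute has limited what is known about stringy motives under finite covers. We begin by recalling that problem.

Let $(X,\Delta_X)$ be a log pair of dimension $d$ over an algebraically closed field $k$ of characteristic $p\geq0$. Suppose that it is \emph{stringily KLT}, meaning that the integral
\[
\Mst(X,\Delta_X)=\int_{J_\infty X}\mathbb L^{F_{X,\Delta_X}}\,\mathrm d\mu_X
\]
converges. For pairs with a log resolution, this is the same as being KLT. Let $g\colon(Y,\Delta_Y)\to(X,\Delta_X)$ be a Galois quasi-\'etale log-cover with group $G$. By \cite[\S1 and Corollary 2.12]{CRY},
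\begin{equation}\label{eq.difference}
\Mst(X,\Delta_X)-\Mst(Y,\Delta_Y)/G=\int_{J_\infty X\setminus g_\infty(J_\infty Y)}\mathbb L^{F_{X,\Delta_X}}\,\mathrm d\mu_X\geq0,
\end{equation}
where motives are ordered lexicographically through their Poincar\'e realizations.

\begin{question}[{cf.\ \cite[Problem 14.1]{Yas21}}]\label{que.main}
Is \eqref{eq.difference} strict whenever $g$ is not \'etale?
\end{question}

The Main Theorem of Carvajal-Rojas and Yasuda \cite{CRY} says yes for $d\leq3$, assuming that $G$ is a $p$-group when $d=3$ and $0<p\leq5$. Their argument needs $X$ and $Y$ to have rational singularities, or $W\sO$-rational singularities if $G$ is a $p$-group. In characteristic zero, Takayama's theorem may be used instead. The question thus remained open for general groups on threefolds in low characteristic, and for $d\geq4$ in every positive characteristic. We answer it in the presence of the following kind of resolution.

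\begin{definition}\label{def.res}
Let $x\in X$ be a closed point. A \emph{log resolution of $(X,\Delta_X,x)$} is a projective birational morphism $\phi$ from a smooth variety $\tilde X$ onto a neighborhood of $x$ with two properties. Some $\mathfrak m_x$-primary ideal becomes invertible on $\tilde X$. The union of $\phi^{-1}(x)$, the exceptional locus and the strict transform of $\Delta_X$ is a simple normal crossing (SNC) divisor.
\end{definition}

Such resolutions exist if $p=0$, and if $d\leq3$ by \cite{CP}.

\begin{mainthm}[Theorem \ref{thm.descent}]
With notation as above, let $d$, $p$ and $G$ be arbitrary. Suppose that $g$ is not \'etale over a closed point $x$ such that $(X,\Delta_X,x)$ has a log resolution. Then
\[
\Mst(X,\Delta_X)>\Mst(Y,\Delta_Y)/G.
\]
In particular, Question \ref{que.main} has an affirmative answer for all KLT threefold pairs.
\end{mainthm}

\begin{remark}
A log resolution of $(X,\Delta_X)$ is a standing hypothesis in \cite[Definition 2.6 and Setup 3.1]{CRY}. For $d\geq4$ and $p>0$, Definition \ref{def.res} asks for somewhat more, and we have not been able to dispense with it. Thus, in that range, the full answer to Question \ref{que.main} is conditional on resolution of singularities.
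\end{remark}

The geometric content of the Main Theorem is the following.

\begin{thmA}[Theorem \ref{thm.fiber}]
Let $(X,\Delta_X)$ be a KLT pair and $\phi$ a log resolution of $(X,\Delta_X,x)$. Then $\pi_1^{\text{\'et}}(\phi^{-1}(x))$ is trivial.
\end{thmA}

Let us outline the proof for $p>0$. Its plan is that of Hacon--McKernan \cite{HM07}, cf.\ \cite{Zha06}: we pass to a divisor $V$ over $x$ that is the only log canonical place of an auxiliary pair, and then apply a connectedness theorem, an extension theorem and a positivity theorem. We derive versions of all three from one statement about the Wronskians of Frobenius (Proposition \ref{prop.peak}). It combines Temkin's description of log discrepancies \cite{Tem16} with the construction of multiplicative seminorms in \cite[\S1.3.2]{BGR} and \cite[\S1.2]{Ber90}.

One cannot expect $V$ to be separably rationally connected, since this fails even for smooth Fano varieties \cite{WW26}. Instead, we find a purely inseparable model of $V$ with generically ample tangent sheaf. The general curve of some genus maps to that model, and degenerating the curve, in the spirit of \cite{GHS,dJS}, rules out \'etale covers. Quotients by foliations were used to improve the tangent sheaf by Shen \cite{She10}. The closest result we know is due to Jovinelly--Lehmann--Riedl \cite{JLR26}, who construct purely inseparable covers with very free curves for globally $F$-regular varieties. Their proof uses Frobenius splittings, which we do not have.

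\begin{convention}
Terminology on log pairs and motivic integration follows \cite{CRY}. We assume $p>0$ up to Theorem \ref{thm.fiber}, and write $q=p^e$. Valuations are real-valued and trivial on $k$. For a multi-index $I$, the notation $I<q$ means $0\leq I_i<q$ for all $i$.
\end{convention}

\section{Log Discrepancies and Wronskians}

\subsection{Log discrepancies}
Let $K$ be a function field of dimension $d$. A \emph{form} $\theta$ is a formal $r$-th root of a nonzero element of $(\Omega^d_K)^{\otimes r}$. Formulas involving $\theta$ are read after raising to a sufficiently divisible power. We call $z=(z_1,\dots,z_d)\in K^d$ \emph{coordinates} if $dz=dz_1\wedge\dots\wedge dz_d\neq0$, and then put $J(z)=dz/\theta$. For a valuation $w$, set
\[
A_\theta(w)=\sup_z\Big(\sum_iw(z_i)-w(J(z))\Big).
\]
For a prime divisor $V$ on a normal model, $A_\theta(\ord_V)=1+\ord_V\theta$. If $\dv\theta=-\Delta_X$ on $X$, this is the usual log discrepancy.

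Let $w$ have a center on a smooth model $U$ with an SNC divisor $\Sigma$. We write $A_{U,\Sigma}(w)$ for the value given by a local generator of $\omega_U(\Sigma)$, so that
\begin{equation}\label{eq.change}
A_\theta(w)=A_{U,\Sigma}(w)+w(\dv\theta+\Sigma).
\end{equation}
We count $U$ itself as a stratum of $\Sigma$.

\begin{lemma}[An Izumi inequality]\label{lem.izumi}
Put $a=A_{U,\Sigma}(w)$.
\begin{enumerate}
\item We have $a\geq0$. If $a=0$, the center of $w$ is a stratum.
\item Let $\xi$ be a closed point of the center and $f\in\sO_{U,\xi}$. If the restriction of $f$ to the smallest stratum through $\xi$ has multiplicity $\mu<\infty$ at $\xi$, then $w(f)\leq pd\mu a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take regular parameters $z$ at $\xi$ with $\Sigma=\{z_1\cdots z_s=0\}$. Then $a\geq\sum_{i>s}w(z_i)$. If the center is not a stratum and $\xi$ is general, we can choose $z_d$ vanishing on it, with $d>s$. This gives (a).

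For (b), let $\delta_i=z_i\partial_i$ for $i\leq s$ and $\delta_i=\partial_i$ for $i>s$. Replacing $z_i$ by $h$ in the definition of $a$ gives $w(\delta_ih)\geq w(h)-a$ for all $h$. Write $f=\sum_{I<p}f_I^pz^I$. If $I_1=\dots=I_s=0$, the operator $f\mapsto f_I^p$ is an $\sO_{U,\xi}$-linear combination of products of at most $d(p-1)$ of the $\delta_i$. Hence $pw(f_I)\geq w(f)-d(p-1)a$. By iteration, the expansion $f=\sum_{I<q}f_I^qz^I$ satisfies
\[
qw(f_I)\geq w(f)-d(q-1)a\qquad\text{whenever }I_1=\dots=I_s=0.
\]
We may assume $\mu\geq1$ and take $\mu<q\leq p\mu$. Then one of these $f_I$ is a unit, and (b) follows.
\end{proof}

\subsection{Wronskians}
Put $N=q^d$ and $\nu=N(q-1)/2$, and let $\partial^{(I)}$ be the Hasse derivatives in coordinates $z$. For sufficiently divisible $e$, the power $\theta^\nu$ is an honest pluriform, and we define
\[
\Lambda_q(f_1,\dots,f_N)=\det\big(\partial^{(I)}f_j\big)_{I<q,\;j}\cdot J(z)^\nu\in K.
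\]
This does not depend on $z$. Indeed, the determinant computes $\bigwedge_j(1\otimes f_j)$ in $\det(K\otimes_{K^q}K)$, and the filtration by powers of the diagonal ideal identifies this line with $(\Omega^d_K)^{\otimes\nu}$. We use three properties.

\begin{enumerate}[label=(W\arabic*)]
\item $\Lambda_q$ is $K^q$-multilinear, $\Lambda_q(hf_1,\dots,hf_N)=h^N\Lambda_q(f)$, and $\Lambda_q((z^I)_{I<q})=J(z)^\nu$.
\item If the $f_j$ are regular along a prime divisor $V$, then $\ord_V\Lambda_q(f)\geq-\nu\ord_V\theta$.
\item Let $v=\ord_V$ have uniformizer $t$, and put $a=A_\theta(v)$. Then
\[
v(\Lambda_q(f))\geq\textstyle\sum_jv(f_j)-\nu a.
\]
Let $\theta_V$ be the residue of $t^{-a}\theta$. The class of $\Lambda_q(f)$ in the displayed degree of $\gr_vK=k(V)[t^{\pm1}]$ is the value, on the initial forms of the $f_j$, of the operator $\Lambda_q$ of the form $t^a\theta_V\wedge dt/t$.
\end{enumerate}
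For (W2) and (W3), use \'etale coordinates at the generic point of $V$ with $z_d=t$. Then $\partial^{(I)}$ preserves the local ring, lowers $v$ by at most $I_d$, and induces $\partial^{(I)}$ on $\gr_vK$. Moreover, $\sum_II_d=\nu$.

\subsection{From filtrations to valuations}
A \emph{filtration} on a $k$-algebra $R$ is a function $\chi\colon R\to\mathbb R\cup\{\infty\}$ with $\chi(0)=\infty$, $\chi(k^\times)=0$, $\chi(f+f')\geq\min\{\chi(f),\chi(f')\}$ and $\chi(ff')\geq\chi(f)+\chi(f')$. It is \emph{homogeneous} if $\chi(f^m)=m\chi(f)$ for all $m\geq1$. The algebra below need not be noetherian.

\begin{proposition}\label{prop.peak}
Let $R\subset K$ be a subalgebra with fraction field $K$ that is stable under the $\Lambda_q$. Let $\chi$ be a filtration on $R$ with $\chi\leq v$ for some valuation $v$ of $K$. Suppose that
\[
\chi(\Lambda_q(f))\geq\textstyle\sum_j\chi(f_j)-\nu(a+o(1))
\]
as $q\to\infty$, uniformly in $f$. Let $0\neq f_0\in R$ and $\epsilon>0$. Then there is a valuation $w$ of $K$ with
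\[
w\geq\chi,\qquad A_\theta(w)\leq a,\qquad w(f_0)<v(f_0)+\epsilon.
\]
If also $\chi(\Lambda_q(f))\geq N\min_j\chi(f_j)$ for all $f$, we can further arrange that $A_\theta(w)\leq w(h)$ for every $h\in K$ with $w(h)>0$.
\end{proposition}

\begin{proof}
The function $\bar\chi(f)=\lim_m\chi(f^m)/m$ is a homogeneous filtration with $\chi\leq\bar\chi\leq v$; see \cite[\S1.3.2]{BGR}. Let $z$ be coordinates, and let $0\neq h\in R$ satisfy $z_ih\in R$ for all $i$. The elements $f_I=z^Ih^{(q-1)d}$, for $I<q$, satisfy
\[
\chi(f_I)\geq\textstyle\sum_iI_i\bar\chi(z_ih)+\big((q-1)d-|I|\big)\bar\chi(h)-o(q)
\]
uniformly in $I$. By (W1), $\Lambda_q((f_I)_I)=(J(z)h^{2d})^\nu$. Dividing by $\nu$ and letting $q\to\infty$, we find that $\psi=\bar\chi$ satisfies
\begin{equation}\label{eq.star}
\psi\big(J(z)h^{2d}\big)\geq\textstyle\sum_i\psi(z_ih)+d\,\psi(h)-a
\end{equation}
for all such $z$ and $h$. Under the additional hypothesis, it also satisfies
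\begin{equation}\label{eq.starstar}
\psi\big(J(z)h^{2d}\big)\geq2d\min\{\psi(h),\psi(z_1h),\dots,\psi(z_dh)\}.
\end{equation}

For a homogeneous filtration $\psi$ and $u\in R$ with $\psi(u)<\infty$, put
\[
\psi_u(f)=\lim_m\big(\psi(fu^m)-m\psi(u)\big).
\]
This is a homogeneous filtration with $\psi_u\geq\psi$ and $\psi_u(fu)=\psi_u(f)+\psi(u)$. It inherits \eqref{eq.star} and \eqref{eq.starstar} from $\psi$, as one sees by replacing $h$ with $hu^m$.

Choose a finitely generated $R_0\subset R$ with fraction field $K$. Choose $0\neq h_0\in R_0$ such that $R_0[1/h_0]$ is smooth and $\theta$ has no zeros or poles on it. Put $u_0=f_0^lh_0$ with $l\gg0$. Consider the homogeneous filtrations $\psi\geq\bar\chi$ that satisfy $\psi(fu_0)=\psi(f)+\bar\chi(u_0)$ for all $f$, as well as \eqref{eq.star} and, if applicable, \eqref{eq.starstar}. This set contains $\bar\chi_{u_0}$. It is closed under suprema of chains and under $\psi\mapsto\psi_u$. A maximal element $w$ therefore equals $w_u$ whenever $w(u)<\infty$. Hence $w(ff')=w(f)+w(f')$ on $R$.

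The prime $\mathfrak p=\{w=\infty\}\cap R_0$ does not contain $h_0$. If it were nonzero, we could choose coordinates $z$ in $R_0$, \'etale at $\mathfrak p$, with $z_1\in\mathfrak p$. Then $w(J(z))$ would be finite, contradicting \eqref{eq.star} for $h=1$. So $\mathfrak p=0$, and $w$ extends to a valuation of $K$. Now \eqref{eq.star} says that $A_\theta(w)\leq a$. Moreover, $lw(f_0)+\chi(h_0)\leq w(u_0)\leq lv(f_0)+v(h_0)$, which gives the bound on $w(f_0)$.

Finally, \eqref{eq.starstar} says that $w(J(z))\geq0$ whenever all $w(z_i)\geq0$. Multiplying the $z_i$ by $p$-th powers does not change $\sum_iw(z_i)-w(J(z))$. If the value group is dense, we can thereby make the $w(z_i)$ nonnegative and arbitrarily small, so $A_\theta(w)\leq0$. If it is generated by $w(\pi)>0$, write each $z_i$ as a unit times a power of $\pi$. Expanding $\bigwedge_id\log z_i$ then gives $A_\theta(w)\leq w(\pi)$.
\end{proof}

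\section{Positivity on Purely Inseparable Models}

\subsection{Slopes}
We work in the following setup throughout this section.

\begin{setup}\label{set.slopes}
Let $V'$ be a normal projective variety of dimension $n\geq1$, with function field $F$ and an ample $\bQ$-divisor $H$. A \emph{model} is a field $B$ with $F^q\subset B\subset F^{1/q}$ for some $q$. It defines a normal variety $V_B$ homeomorphic to $V'$, with sheaves $\sO_B$, $\Omega_B$ and $T_B$. We disregard closed subsets of codimension $\geq2$, and we omit pullbacks to larger models from the notation. A line bundle with rational section $s$ has degree $\sum_u(u\cdot H^{n-1})\ord_u(s)$, where $u$ runs over the prime divisors of $V'$ and $\ord_u$ is extended to the perfection of $F$. Thus, pullback preserves degrees, whereas transport along the isomorphism $B\to B^p$ multiplies them by $p$.
\end{setup}

We collect four standard facts. Slopes of coherent sheaves are taken modulo torsion.

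(S1) Over a large enough model, the Harder--Narasimhan (HN) filtration of a bundle $\sE$ has strongly semistable quotients. \emph{The slopes} of $\sE$ will mean the slopes of these quotients, repeated according to rank. The extreme ones are $L_{\min}(\sE)$ and $L_{\max}(\sE)$, and we call $\sE$ \emph{nef} if $L_{\min}(\sE)\geq0$. Slopes add in tensor products. See \cite[Theorems 2.7 and 6.1]{Lan04}; these apply after pullback to a smooth Galois alteration \cite{dJ97}, because HN filtrations are Galois invariant. Consequently, the slopes of a $j$-th exterior, symmetric or truncated symmetric power are sums of $j$ slopes of $\sE$. Also, the HN polygon of an extension lies below that of the direct sum.

(S2) Let $B'^q\subset B\subset B'$ and let $\sE$ be a bundle on $B'$. Write $\sE_{/B}$ for its restriction of scalars. The diagonal ideal filters the pullback of $\sE_{/B}$ to $B'$ by quotients of $\Omega_{B'/B}^{\otimes j}\otimes\sE$ with $j\leq n(q-1)$. Hence
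\[
L_{\min}(\sE_{/B})\geq L_{\min}(\sE)+n(q-1)\min\{0,L_{\min}(\Omega_{B'/B})\}.
\]
We call the extension $B'/B$ \emph{nef} if $\Omega_{B'/B}$ is nef. Since $\Omega_{B'/B}$ is a quotient of $\sO_{B'}\otimes_{\sO_B}\sO_{B'}$, this is equivalent to $(\sO_{B'})_{/B}$ being nef.

(S3) The dual of $(\sO_{B'})_{/B}$ is $(\omega_{B'}\otimes\omega_B^{-1})_{/B}$. Writing $\mu=\deg/\rk$, we get
\[
\deg\Omega_{B'}-\deg\Omega_B=-2\mu\big((\sO_{B'})_{/B}\big).
\]

(S4) A \emph{foliation} is a subbundle $\sT\subset T_B$ closed under brackets and $p$-th powers. A subbundle is a foliation if $2L_{\min}(\sT)$ and $pL_{\min}(\sT)$ both exceed $L_{\max}(T_B/\sT)$. If $B_1$ is its field of constants, there is an exact sequence
\begin{equation}\label{eq.ekedahl}
0\to T_B/\sT\to T_{B_1}\to\Fr^*\sT\to0
\end{equation}
on $B$; see \cite{Eke87}. Let $\sK=\sT^\perp\subset\Omega_B$ be the conormal bundle, and put $B'=B_1^{1/p}$. It follows that the slopes of $\Omega_{B'/B}$ are those of $\sK$ divided by $p$, and that
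\[
\deg\Omega_{B'}=\deg\Omega_B-(1-1/p)\deg\sK.
\]

The next argument also appears in \cite[Theorem 3.3]{JLR26}.

\begin{lemma}\label{lem.gap}
Let $\sE$ be a bundle on $B$ and $\sS$ a step of its HN filtration, with gap $\gamma=L_{\min}(\sS)-L_{\max}(\sE/\sS)$. If $\sS$ is not defined over $B$, some foliation on $B$ has conormal bundle $\sK\neq0$ with $L_{\min}(\sK)\geq p\gamma$.
\end{lemma}

\begin{proof}
Let $q$ be minimal such that $\sS$ is defined over $B^{1/q}$. The canonical connection gives a map $\sS\otimes(\sE/\sS)^\vee\to\Omega_{B^{1/q}}$. Its image has slopes $\geq\gamma$. Write $\sS$ generically as the graph of a matrix, in a basis defined over $B$. The image is spanned by the differentials of the entries, which are not all zero by minimality of $q$. Now saturate it and transport it to $B$.
\end{proof}

\begin{lemma}\label{lem.hull}
Fix a model $B$. The largest nef $\sO_B$-submodule of $\sO_{B^{1/q}}$ is $\sO_{C_e}$ for a model $C_e$. Moreover, $\limsup_eL_{\max}(\Omega_{C_e})\leq0$.
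\end{lemma}

\begin{proof}
That submodule is saturated and closed under products, which gives the first claim. The extensions $C_{e+1}/C_e$ are nef, so $\deg\Omega_{C_e}$ is nonincreasing by (S3). Applying (S2) to $\omega_{B^{1/q}}\otimes\omega_B^{-1}$ bounds the slopes of $(\sO_{B^{1/q}})_{/B}$ from above, independently of $q$. By (S3) again, $\deg\Omega_{C_e}$ is bounded below, so it converges.

Let $\lambda_1\geq\dots\geq\lambda_n$ be the slopes of $\Omega_{C_e}$, and suppose that $\lambda_1>0$. Let $j$ be the first index with $\lambda_{j+1}<\lambda_j/2p$, or $j=n$ if there is none. If the HN step of rank $j$ is defined over $C_e$, its annihilator is a foliation by (S4). If not, Lemma \ref{lem.gap} applies. Either way, some foliation on $C_e$ has $\sK\neq0$ and
\[
L_{\min}(\sK)\geq\lambda_j\geq\lambda_1/(2p)^n.
\]
By (S4), it defines a nef extension $C'/C_e$ with $\deg\Omega_{C'}\leq\deg\Omega_{C_e}-\frac12\lambda_1/(2p)^n$. By (S2), $C'/B$ is nef. Hence $C'\subset C_{e+1}$ and $\deg\Omega_{C_{e+1}}\leq\deg\Omega_{C'}$. The convergence of the degrees gives the result.
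\end{proof}

\subsection{A dichotomy}
If no model has positive tangent sheaf, we obtain a fibration along whose base Frobenius pushforward loses almost no positivity.

\begin{proposition}\label{prop.dichotomy}
In Setup \ref{set.slopes}, one of the following holds.
\begin{enumerate}
\item Some model $B$ has $L_{\min}(T_B)>0$.
\item There are models $F\supset B_0\supset B_1\supset\cdots$ with $B_i^p\subset B_{i+1}$ and $\bigcap_iB_i\neq k$, and numbers $\epsilon_e\to0$, with the following property. For all $i$ and all bundles $\sE$ on $B_{i+e}$,
\[
L_{\min}\big(\sE_{/B_i^q}\big)\geq L_{\min}(\sE)-q\epsilon_e.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mu_1(B)\geq\dots\geq\mu_n(B)$ be the slopes of $T_B$. Assume that (a) fails, so that $b(B)\coloneqq-\mu_n(B)\geq0$ for all $B$. Let $r\geq0$ be least such that, for some $M\geq1$,
\begin{equation}\label{eq.M}
\mu_{r+1}(B)\leq Mb(B)\quad\text{for every model }B.
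\end{equation}
Then $r<n$.

\emph{Step 1: A tower of foliations.} We construct models $B_i$ and foliations $\sT_i\subset T_{B_i}$ of rank $r$ with positive slopes. The field of constants of $\sT_i$ will be $B_{i+1}$, and the map $\sT_{i+1}\to\Fr^*\sT_i$ from \eqref{eq.ekedahl} will be an isomorphism. If $r=0$, take $B_i=F$.

Otherwise, minimality of $r$ gives $B_0$ with $\mu_r(B_0)>2\beta$, where $b=b(B_0)$ and $\beta=n(M+1)b$. Suppose that $b(B_i)\leq b$ and $\mu_r(B_i)>2\beta$. By \eqref{eq.M}, the gap $\mu_r(B_i)-\mu_{r+1}(B_i)$ exceeds $b\geq L_{\max}(\Omega_{B_i})$. By Lemma \ref{lem.gap}, the HN step $\sT_i$ of rank $r$ is defined over $B_i$. It is a foliation by (S4), and $\sN_i=T_{B_i}/\sT_i$ has slopes in $[-b,Mb]$.

By \eqref{eq.ekedahl}, $b(B_{i+1})\leq b$. The lowest $n-r$ slopes of $T_{B_{i+1}}$ therefore also lie in $[-b,Mb]$, and the highest $r$ add up to at least $p\deg\sT_i-\beta$. The highest $r-1$ add up to at most $p(\deg\sT_i-\mu_r(B_i))$. Hence $\mu_r(B_{i+1})\geq p\mu_r(B_i)-\beta>2\beta$, and the construction continues.

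If $\sT_{i+1}\cap\sN_i$ had rank $j\geq1$, we would get
\[
\deg\sT_{i+1}\leq p\deg\sT_i-j\big(p\mu_r(B_i)-Mb\big)<p\deg\sT_i-\beta,
\]
which is false. So $\sN_i\to\sN_{i+1}$ is injective. These bundles are all defined over $B_0$, so their degrees lie in a bounded discrete set. Hence $\sN_i=\sN_{i+1}$ for $i\gg0$, and then $\sT_{i+1}\cong\Fr^*\sT_i$. We discard the earlier terms.

Near the generic point of a prime divisor, choose $z_1,\dots,z_r\in\sO_{B_0}$ whose differentials form a basis of $\sT_0^\vee$. By induction, the $d(z_j^{p^i})$ form a basis of $\sT_i^\vee$. So $\sT_i$ has the basis $\partial/\partial z_j^{p^i}$, and $\sO_{B_i}$ is free over $\sO_{B_{i+1}}$ on the monomials $z^{p^iI}$, $I<p$.

\emph{Step 2: The leaves are algebraic.} Put $Z=\bigcap_iB_i$. We claim that $B_0/Z$ is separable of transcendence degree $r$, and that $B_i=B_0^{p^i}Z$. We use the slope argument of \cite{Bos01,BM16}.

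For a finite-dimensional $k$-subspace $U\subset B_0$, we have $\dim_ZZU=\dim_{B_i}B_iU$ for $i\gg0$. Indeed, the spaces of linear relations stabilize, and their reduced echelon bases then lie in every $B_i$. Take $U=H^0(mH_0)$, with $H_0$ a very ample divisor on $V_{B_0}$. Then $\dim_{B_i}B_iU$ is the rank of the subsheaf of $\sO_{B_0}\otimes_{\sO_{B_i}}\sO_{B_0}(mH_0)$ generated by $1\otimes U$. This subsheaf has nonnegative degree. Filter it by powers of the diagonal ideal. The $j$-th graded piece embeds in a truncated $j$-th symmetric power of $\sT_0^\vee$ twisted by $mH_0$. It thus has slopes at most $m\deg H_0-jc$, for a fixed $c>0$. So at least half of the rank lies in the range $j\leq2m\deg H_0/c$, and the rank is $O(m^r)$. Therefore $\operatorname{trdeg}(B_0/Z)\leq r$. Equality holds because the monomials in $z$ are linearly independent over $Z$.

Elements of $B_0$ that are independent over $Z$ are independent over some $B_i$. Their $p$-th powers are then independent over $B_i^p$. The monomial bases show that $B_0^p$ and $B_{i+1}$ are linearly disjoint over $B_i^p$, so these powers are independent over $Z$. By MacLane's criterion, $B_0/Z$ is separable. Comparing degrees gives $B_i=B_0^{p^i}Z$. Note that $Z\neq k$, as $r<n$.

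\emph{Step 3: Base change.} Let $Z'/Z$ be finite and purely inseparable, so that $B_iZ'=B_i\otimes_ZZ'$. The $Z'$-linear action of $\sT_i$ preserves $\sO_{B_iZ'}$. It suffices to check this for $Z'=Z^{1/q}$, where taking $q$-th powers turns it into the action of $\sT_{i+e}$ on $\sO_{B_{i+e}}$. Hence $\sO_{B_iZ'}$ is free over $\sO_{B_{i+1}Z'}$ on the same monomials as before, and
\begin{equation}\label{eq.cocart}
\sO_{B_0Z'}=\sO_{B_0}\otimes_{\sO_{B_i}}\sO_{B_iZ'}.
\end{equation}
For two such extensions $Z'\subset Z''$, the number $\lambda(Z''/Z')=L_{\min}(\Omega_{B_iZ''/B_iZ'})$ is therefore independent of $i$. Since $(B_iZ'^{1/p})^p=B_{i+1}Z'$, we also have
\begin{equation}\label{eq.scale}
\lambda(Z''^{1/p}/Z'^{1/p})=\lambda(Z''/Z')/p.
\end{equation}

\emph{Step 4: Nef extensions come from the base.} Let $C_e$ be given by Lemma \ref{lem.hull} for $B_0$. We claim that $C_e=B_0Z_e$ for a field $Z\subset Z_e\subset Z^{1/q}$.

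Suppose that $C_e^q\subset B_i$ with $i<e$. The differential $\sO_{C_e^q}\to\sT_i^\vee$ is $B_0^q$-linear. Its source is nef and its target has negative slopes, so it vanishes. Thus $C_e^q\subset B_{i+1}$. By induction, $C_e^q\subset B_e$, that is, $C_e\subset B_0Z^{1/q}$.

Suppose next that, under \eqref{eq.cocart}, $\sO_{C_e}$ is the pullback of a submodule $\sE_i\subset\sO_{B_iZ^{1/q}}$ over $B_i$. The module $\sE_i+\sT_i\sE_i$ is an extension of a quotient of $\sT_i\otimes\sE_i$ by $\sE_i$, so it is nef. By maximality, $\sE_i$ is $\sT_i$-stable, and so it descends to $B_{i+1}$. Thus the subspace $C_e\subset B_0\otimes_ZZ^{1/q}$ is defined over every $B_i$, hence over $Z$. This proves the claim.

\emph{Step 5: Conclusion.} By Lemma \ref{lem.hull}, $b(C_e)\to0$. Fix a large $q_0=p^{e_0}$, and put $Z'=Z_{e_0}$ and $\delta=b(B_0Z')$. By Step 3, $\sT_0$ is a foliation on $B_0Z'$ with constants $B_1Z'$. Its slopes exceed $M\delta$. By \eqref{eq.M}, it is the HN step of rank $r$, and its conormal bundle has slopes $\geq-M\delta$. By (S4), $\lambda(Z'^{1/p}/Z')\geq-M\delta/p$.

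Restrict scalars from $B_iZ^{1/q}$ to $B_i$ along the composita of $B_i$ with
\[
Z^{1/q}\supset Z'^{\,q_0/q}\supset\dots\supset Z'^{1/p}\supset Z'\supset Z.
\]
By (S2) and \eqref{eq.scale}, the first step lowers $L_{\min}$ by $O(1/q)$. The middle steps lower it by at most $\sum_{j\geq1}n(p-1)M\delta/p^j=nM\delta$. The last step does not lower it, as $\lambda(Z'/Z)\geq0$. These bounds are independent of $i$ and of the bundle. Since $\delta$ can be made arbitrarily small, the total loss tends to $0$ as $q\to\infty$. Taking $q$-th powers gives the inequality in (b). Finally, raise all the $B_i$ to one fixed power of $p$, so that they lie in $F$.
\end{proof}

\subsection{From positivity to \'etale covers}
To use alternative (a), we must restrict all Frobenius pullbacks of a bundle to a single curve. We refine the pencil argument of \cite[\S3]{Lan04}.

\begin{lemma}\label{lem.restrict}
Suppose that $n\geq2$, that $H$ is very ample, and that $\sE$ is a bundle on $V'$ with $\epsilon=L_{\min}(\sE)>0$. Let $\Gamma$ be the geometric generic intersection of $V'$ with $n-1$ hypersurfaces of degree $m$. If $m\gg0$, then $L_{\min}(\sE|_\Gamma)>0$.
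\end{lemma}

\begin{proof}
Let $\Pi$ parametrize the hypersurfaces, and let $\mathcal C\subset V'\times\Pi^{n-1}$ be the universal curve. It is a fiber product of projective bundles over $V'$. Let $h_l$ be the hyperplane class of the $l$-th copy of $\Pi$. Take $q$ such that the HN filtration of $\Fr^{e*}\sE$ on the generic curve has strongly semistable quotients. Extend it over $\mathcal C$ with torsion-free quotients $\sG_i$, of ranks $r_i$. Write
\[
c_1(\sG_i)/q=M_i+\textstyle\sum_lb_{il}h_l,\qquad\mu_i=M_i\cdot H^{n-1}/r_i,\qquad\beta_{jl}=\sum_{i>j}b_{il},
\]
with $M_i$ coming from $V'$. The $\mu_i$ decrease. They are bounded independently of $m$ and $q$, since fixed twists of $\sE$ and $\sE^\vee$ are globally generated. Also, $\sum_ib_{il}=0$ and $\beta_{jl}\geq0$, since $\sE$ is trivial on the fibers of $\mathcal C\to V'$.

Let $\mathcal M$ be the bundle on $V'$ whose fiber at a point consists of the forms of degree $m$ vanishing there. The Koszul relations generate $\mathcal M(H)$ globally. General sections of it define a section of $\mathcal C\to V'$ in codimension one that pulls each $h_l$ back to $H$. In codimension one, this section avoids the locus where some $\sG_i$ is not locally free. Pulling back the quotient built from the $\sG_i$ with $i>j$, we get
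\begin{equation}\label{eq.section}
\textstyle\sum_{i>j}r_i\mu_i+H^n\sum_l\beta_{jl}\geq\epsilon\sum_{i>j}r_i.
\end{equation}

Now fix $l$. Over an extension of $k$, take a generic pencil in the $l$-th factor and generic points in the others. The latter cut out a normal surface in $V'$. Choose once and for all a modification of $V'$ on which $\sE$ extends to a vector bundle, and let $S$ be a resolution of the surface that maps to it. Blow up the base points of the pencil on $S$, so that $h_l$ becomes the class of a fiber. Extend the filtration over this surface by saturation. Its quotients have first Chern classes $q(M_i'+b_{il}h_l)$, where $M_i'$ comes from $S$ and $M_i'\cdot H=m^{n-2}r_i\mu_i$. They are strongly semistable for the nef class $h_l$. Bogomolov's inequality \cite[Theorem 3.2]{Lan04} and the Hodge index theorem give
\[
2m^{n-2}\operatorname{ch}_2(\sE)\cdot H^{n-2}\leq\sum_i\frac{(M_i'+b_{il}h_l)^2}{r_i}\leq m^{n-2}\Big(\sum_i\frac{r_i\mu_i^2}{H^n}+2m\sum_ib_{il}\mu_i\Big).
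\]
Summation by parts yields $\sum_j\beta_{jl}(\mu_j-\mu_{j+1})=O(1/m)$.

We have $\mu_1\geq\epsilon$. If the last $\mu_i$ were $\leq0$, some $j$ would satisfy $\mu_{j+1}\leq\epsilon/2$ and $\mu_j-\mu_{j+1}\geq\epsilon/(2\rk\sE)$. Then $\beta_{jl}=O(1/m)$ for all $l$, which contradicts \eqref{eq.section} for large $m$.
\end{proof}

\begin{proposition}\label{prop.nocover}
If some model $B$ has $L_{\min}(T_B)>0$, then $V'$ has no connected \'etale $\bZ/\ell$-cover, for any prime $\ell$.
\end{proposition}

\begin{proof}
Such a cover corresponds to a cover $W\to V_B$. If $n=1$, then $V_B=\mathbb P^1$, so assume $n\geq2$. After extending $k$, Lemma \ref{lem.restrict} gives a smooth curve of genus $\gamma\geq2$ in the smooth locus of $V_B$, on which $T_B$ has positive slopes. By Bertini's theorem, $W$ is connected over it. Composing with a power of Frobenius, we obtain $f\colon\Gamma\to V_B$ with $H^1(\Gamma,f^*T_B)=0$ and $f^*[W]\neq0$. Thus $f$ deforms along with every deformation of $\Gamma$.

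Let $\mathcal H$ be the Hilbert scheme of tricanonical stable curves of genus $\gamma$. It is irreducible \cite{DM69}; let $\Gamma_{\bar\eta}$ be its geometric generic curve. Let $\Xi\subset H^1(\Gamma_{\bar\eta},\bZ/\ell)$ consist of the pullbacks of $[W]$ under all morphisms $\Gamma_{\bar\eta}\to V_B$. This set is stable under monodromy, and we have shown that it contains a nonzero class.

Let $\Gamma_0$ be any stable curve of genus $\gamma$. Specialize $\Gamma_{\bar\eta}$ to $\Gamma_0$ over a complete discrete valuation ring with algebraically closed residue field. After a finite base change, a morphism $\Gamma_{\bar\eta}\to V_B$ extends to a surface obtained from the stable model by resolving its $A_m$-singularities and blowing up points. These operations insert trees of rational curves, so they do not change $H^1(-,\bZ/\ell)$. Hence $\Xi$ lies in the image of $H^1(\Gamma_0,\bZ/\ell)$.

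If $\ell=p$, take for $\Gamma_0$ a chain of supersingular elliptic curves. Then that image is zero, a contradiction. If $\ell\neq p$, the monodromy group is $\mathrm{Sp}_{2\gamma}(\bZ/\ell)$ by \cite[\S5]{DM69}, so $\Xi$ contains every nonzero class. But an irreducible one-nodal $\Gamma_0$ has $H^1$ of dimension $2\gamma-1$, again a contradiction.
\end{proof}

\section{Simple Connectedness of the Fiber}

\subsection{Choosing a divisor}
Let $(X,\Delta_X)$ be KLT of dimension $d=n+1\geq2$. Let $\phi\colon\tilde X\to X$ be a log resolution of $(X,\Delta_X,x)$, with SNC divisor $\Sigma=\sum_i\Sigma_i$. We shrink $X$ so that it is affine and $\dv\theta=-\Delta_X$ for some form $\theta$. Put $a_i=A_\theta(\ord_{\Sigma_i})>0$. Let $D_1$ be the divisor of the $\mathfrak m_x$-primary ideal, and let $D_0\geq0$ be a divisor with $-D_0$ ample.

The function $v\mapsto v(D_0)$ is rational and piecewise linear on the cones of monomial valuations of $(\tilde X,\Sigma)$. After a smooth projective toroidal modification, it is linear on each cone. We add a small exceptional divisor to keep $-D_0$ ample. Linearity means that the part $D'$ of $D_0$ not supported on $\Sigma$ contains no stratum.

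Scale $D_0$ down so that $\ord_{\Sigma_i}D_0<a_i$ for all $i$. By Lemma \ref{lem.izumi}, we may also assume that
\begin{equation}\label{eq.small}
w(D')\leq\tfrac12A_{\tilde X,\Sigma}(w)
\end{equation}
for all $w$ centered on $\tilde X$, and likewise for the restriction of $D'$ to each pair $(\Sigma_i,(\Sigma-\Sigma_i)|_{\Sigma_i})$. Put $D=D_0+cD_1$, with $c$ maximal such that all $a_i'\coloneqq a_i-\ord_{\Sigma_i}D$ are nonnegative. After slightly increasing one coefficient of $D_0$, exactly one $a_i'$ vanishes. By \eqref{eq.change} and \eqref{eq.small},
\begin{equation}\label{eq.plt}
A_\theta(w)-w(D)\geq\tfrac12A_{\tilde X,\Sigma}(w)+\textstyle\sum_ia_i'w(\Sigma_i).
\end{equation}

\begin{setup}\label{set.V}
Let $V\subset\phi^{-1}(x)$ be the component of $\Sigma$ with $a_i'=0$. It is smooth and projective. Let $F=k(V)$, let $a$ be its log discrepancy, and let $t$ and $\theta_V$ be as in (W3). Put
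\[
\Sigma_V=(\Sigma-V)|_V,\qquad L=(a\dv t-D)|_V,\qquad E=\textstyle\sum_{\Sigma_i\neq V}\lceil a_i'-1\rceil\Sigma_i|_V.
\]
Then $L$ is ample, $E$ is effective, and
\begin{equation}\label{eq.adjunction}
\dv\theta_V+L=\textstyle\sum_{\Sigma_i\neq V}(a_i'-1)\Sigma_i|_V-D'|_V\leq E.
\end{equation}
Let $S=\gr_{\ord_V}\sO(X)\subset F[t]$. By Serre vanishing, we can fix a very ample divisor $P=m_0L$ such that $H^0(V,mP)\,t^{mm_0a}\subset S$ for all $m\geq1$.
\end{setup}

For rational $\alpha>0$, consider the form $\theta_\alpha=t^\alpha\theta_V\wedge dt/t$ on $F(t)$. For a valuation $w$ of $F(t)$, put $\kappa(w)=\alpha w(t)-w(L)$; divisors on $V$ are evaluated using $w|_F$. Using coordinates of the shape $(z_1,\dots,z_n,t)$ with $z_i\in F$, we deduce from \eqref{eq.change}, \eqref{eq.small} and \eqref{eq.adjunction} that
\begin{equation}\label{eq.cone}
A_{\theta_\alpha}(w)\geq\kappa(w)+\tfrac12A_{V,\Sigma_V}(w|_F)+\textstyle\sum_{\Sigma_i\neq V}a_i'w(\Sigma_i|_V).
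\end{equation}
If $w\geq0$ on $H^0(P)\,t^{m_0\alpha}$, then $\kappa(w)\geq0$, because $P$ is base point free.

\subsection{Connectedness and extension}
The first lemma uses the midpoint of two valuations, as in \cite{XZ21}.

\begin{lemma}[Connectedness]\label{lem.connected}
Let $Y\to X$ be a Galois quasi-\'etale cover with a single point $y$ over $x$. Suppose that the normalization $\tilde Y$ of $\tilde X$ in $k(Y)$ is \'etale over $\tilde X$. Then the preimage of $V$ in $\tilde Y$ is connected.
\end{lemma}

\begin{proof}
Suppose that two components give valuations $v_0\neq v_1$. For $f\in R=\sO_{Y,y}$, let $\chi(f)$ be the supremum of the $\lambda$ such that $f$ is a sum of elements $f'\in R$ with $v_0(f')+v_1(f')\geq2\lambda$. By the Izumi--Rees theorem \cite{Ree89}, $\chi$ is bounded by a multiple of $v_0$. By (W2), $R$ is stable under the $\Lambda_q$. By (W3), $\chi(\Lambda_q(f))\geq\sum_j\chi(f_j)-\nu a$. Proposition \ref{prop.peak} gives $w\geq(v_0+v_1)/2$ on $R$ with $A_\theta(w)\leq a$.

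A multiple of $D$ is the divisor of an ideal of $\sO(X)$. Hence $w(D)\geq(v_0(D)+v_1(D))/2=a$. Inequality \eqref{eq.plt} also holds on $\tilde Y$. Together with Lemma \ref{lem.izumi}(a), it shows that $w$ is the valuation of a component over $V$. So $w$, $v_0$ and $v_1$ are Galois conjugate, and they agree on the norm of any $0\neq f\in R$. The inequality $2w\geq v_0+v_1$ must then be an equality on each conjugate of $f$. This contradicts the independence of distinct valuations.
\end{proof}

\begin{lemma}[Bounded poles]\label{lem.poles}
There is $s\in\mathbb N$ such that $H^0(V,mP+jE)\subset H^0(V,m(P+sE))$ for all $m\geq1$ and $j\geq0$.
\end{lemma}

\begin{proof}
Let $0\neq f\in H^0(mP+jE)$ and put $\sigma=ft^{mm_0a}$. We claim that $u(\sigma)\geq0$ for every valuation $u$ of $F(t)$ that is nonnegative on $S$. This implies the lemma. Indeed, $S$ consists of regular functions on the normal bundle of $V$, so we may take for $u$ the divisor lying over a component of $E$. The pole order of $f$ along that component is then at most $mm_0a\,u(t)$.

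Suppose that $u(\sigma)<0$. Write $\sigma=f_0/b$ with $f_0,b\in S$, so that $u(b)>u(f_0)\geq0$. By (W2) and (W3), $S$ is stable under the operators $\Lambda_q$ of $\theta_a$. Give $S[1/b]$ the $b$-adic filtration $\chi$, which is bounded by $u/u(b)$. By (W1), $\chi(\Lambda_q(f_1,\dots,f_N))$ is at least $\sum_i\chi(f_i)-2\nu$, and also at least $N\min_i\chi(f_i)$. Proposition \ref{prop.peak} gives a valuation $w$, nonnegative on $S$, with $w(f_0)<1=w(b)$. Moreover, $A_{\theta_a}(w)\leq w(h)$ whenever $w(h)>0$.

The components of $E$ have $a_i'>1$. If one of them contained the center of $w|_F$, its local equation $h$ would satisfy $A_{\theta_a}(w)>w(h)>0$ by \eqref{eq.cone}. Thus $w(E)=0$. But then
\[
w(\sigma)=mm_0\kappa(w)+w(\dv f+mP+jE)\geq0,
\]
a contradiction.
\end{proof}

\subsection{Choosing a polarization}
We cannot contract $E$, but we can make its degree small. The next lemma is a version of the special Fujita approximations proposed by Li \cite{Li23} and constructed in characteristic zero by Trusiani \cite{Tru26}.

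\begin{lemma}\label{lem.fujita}
For every $\delta>0$, there are a birational morphism $\rho\colon V'\to V$ from a normal projective variety and an ample $\bQ$-divisor $H\geq\rho^*P$ such that
\[
(\rho^*E+K_{V'/V})\cdot H^{n-1}<\delta.
\]
\end{lemma}

\begin{proof}
Put $P'=P+sE$. By Lemma \ref{lem.poles}, $\vol(P'+\tau E)=\vol(P')$ for all $\tau\geq0$.

Cover $V$ by finitely many affine opens $U$ that carry \'etale coordinates and trivializations of $P$ and $E$. There is $c$ such that the Hasse derivative $\partial_i^{(l)}$ raises pole orders along $V\setminus U$ by at most $cl$. This is clear for coordinates adapted to a given component, and two coordinate systems differ by a convergent substitution. Take a multiple $Q$ of $P$ such that $Q-E$ and all $Q-c(V\setminus U)$ are base point free. For every $m$, the base ideals $\mathfrak b_j$ of $|mP'+jQ|$ then satisfy $\partial_i^{(l)}\mathfrak b_j\subset\mathfrak b_{j+l}$ on each $U$.

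Fix a small rational $\tau>0$. By Fujita approximation \cite{Tkg07}, choose $m$ such that the moving part $mM_0$ of $|mP'|$ has $M_0^n\geq\vol(P')-\tau^2$. Consider the bigraded algebra
\[
\sA=\sO_V\big[T_2,\ \mathfrak b_jT_1T_2^j\ (j\geq0)\big]=\textstyle\bigoplus_{l,j}\sA_{l,j}T_1^lT_2^j.
\]
It is finitely generated, as $\mathfrak b_j=\sO_V$ for $j\gg0$. On $U$, it is stable under the Hasse--Schmidt derivations $(T_2^l\partial_i^{(l)})_l$. By Seidenberg's theorem \cite{Sei66}, so is its normalization $\bar\sA$. In particular, $\partial_i\bar\sA_{l,j}\subset\bar\sA_{l,j+1}$.

For rational $\sigma\geq0$ and sufficiently divisible $l$, put
\[
M_\sigma=P'+\sigma Q-\tfrac1{lm}\dv\sA_{l,lm\sigma}.
\]
This is a nef and relatively ample $\bQ$-divisor on the normal variety $V_\sigma=\Proj\bigoplus_l\bar\sA_{l,lm\sigma}$. On common birational models, $M_\sigma$ is concave in $\sigma$, the divisor $M_\sigma-\sigma Q$ is nondecreasing, and $M_0\geq P$. By the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz04}, the function $\psi(\sigma)=M_\sigma^n$ is log-concave. Siu's inequality \cite[Theorem 2.2.15]{Laz04} gives
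\[
\vol(P')=\vol(P'+\tau E)\geq\vol\big(M_\tau-\tau(Q-E)\big)\geq\psi(\tau)-n\tau(Q-E)\cdot M_\tau^{n-1}.
\]
These intersection numbers are bounded independently of $m$ and $\tau\leq1$, and $\psi(0)\geq P^n$. So the right derivative of $\psi$ satisfies
\begin{equation}\label{eq.upper}
\psi'(\tau)\leq\frac{\psi(\tau)}{\psi(0)}\cdot\frac{\psi(\tau)-\psi(0)}\tau\leq n(Q-E)\cdot M_\tau^{n-1}+O(\tau).
\end{equation}

Put $V'=V_\tau$. For sufficiently divisible $l$, let $\epsilon=1/lm$ and $R=(M_{\tau+\epsilon}-M_\tau)/\epsilon-Q\geq0$. Let $u$ be an exceptional prime divisor of $V'\to V$. Local coordinates at its generic point can be written as $f/f_0$, with $f,f_0\in\bar\sA_{l,lm\tau}$ and $\ord_uf_0$ minimal. As $\partial_if$ and $\partial_if_0$ lie in $\bar\sA_{l,lm\tau+1}$, we get $\ord_u\partial_i(f/f_0)\geq-\ord_uR$. Taking the Jacobian gives $\ord_uK_{V'/V}\leq n\ord_uR$. Therefore
\[
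\frac{\psi(\tau+\epsilon)-\psi(\tau)}\epsilon=(Q+R)\cdot\sum_{i=0}^{n-1}M_{\tau+\epsilon}^iM_\tau^{n-1-i}\geq\big(nQ+\tfrac1nK_{V'/V}\big)\cdot M_\tau^{n-1}.
\]
Comparing with \eqref{eq.upper}, we obtain $(nE+\frac1nK_{V'/V})\cdot M_\tau^{n-1}=O(\tau)$. Both terms are nonnegative. For small $\tau$, we may take for $H$ the sum of $M_\tau$ and a small positive multiple of $\rho^*P$.
\end{proof}

\subsection{Excluding the fibration}

\begin{proposition}\label{prop.positive}
If $\delta$ is small enough in Lemma \ref{lem.fujita}, then $(V',H)$ satisfies alternative (a) of Proposition \ref{prop.dichotomy}.
\end{proposition}

\begin{proof}
Suppose that alternative (b) holds. Put $E'=\rho^*E+K_{V'/V}$, so that $0\leq\deg E'<\delta$. We use the form $\theta_\alpha$ on $F(t)$ with $\alpha=1/m_0$.

For $m\in\bZ$, an \emph{$i$-block of degree $m$} is a nonzero $\sO_{B_i}$-submodule $\sE\subset\sO_{V'}(mP+jE')$, together with the integer $j\geq0$. Its \emph{level} is $L_{\min}(\sE)-j\deg E'$. The pullback of $\sE$ to $V'$ maps nontrivially to $\sO_{V'}(mP+jE')$, so the level is at most $m\deg P$. For $f\in F$, let $\chi_i(ft^m)$ be the supremum of the $\lambda$ such that $f$ is a sum of rational sections of $i$-blocks of degree $m$ and level $\geq\lambda$. Put $\chi=\liminf_i\chi_i$, and extend it to $F[t^{\pm1}]$ by taking the minimum over homogeneous components.

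By (S1), $\chi$ is a filtration on the subring $R=\{\chi>-\infty\}$. It is bounded by the valuation $(\deg P)\ord_t$. It is nonnegative on $\bigoplus_mH^0(mP)t^m$, so $R$ has fraction field $F(t)$.

Take $i$-blocks $\sE_l\subset\sO_{V'}(m_lP+j_lE')$ for $l=1,\dots,N$, where $i\geq e$. On the $\mathbb G_m$-torsor $\operatorname{Spec}_{V'}\bigoplus_m\sO(mP)t^m$, the divisor of $\theta_\alpha$ is at most the pullback of $E'$, by \eqref{eq.adjunction}. Round each $j_l$ up to a multiple of $q$, which adds at most $N(q-1)=2\nu$ in total. Then (W1) and (W2) show that
\[
\Lambda_q(\sE_1t^{m_1},\dots,\sE_Nt^{m_N})\subset\sO_{V'}(mP+jE')t^m,
\]
where $m=\sum_lm_l-\nu\alpha$ and $j=\sum_lj_l+3\nu$. This map is multilinear over $B_{i-e}^q\subset F^q$. The $\sO_{B_i}$-span of its image is thus a quotient of the pullback of $\bigotimes_l(\sE_l)_{/B_{i-e}^q}$. By (b), its slopes are at least $\sum_lL_{\min}(\sE_l)-Nq\epsilon_e$. Hence $R$ is stable under $\Lambda_q$, and
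\[
\chi(\Lambda_q(f))\geq\textstyle\sum_l\chi(f_l)-\nu(3\delta+o(1)).
\]
Proposition \ref{prop.peak} gives a valuation $w\geq\chi$ with $A_{\theta_\alpha}(w)\leq3\delta$.

By \eqref{eq.cone}, the numbers $\kappa(w)$, $A_{V,\Sigma_V}(w|_F)$ and $w(\Sigma_V)$ are $O(\delta)$. Hence so is $A_{V,0}(w|_F)$. Members of $|mP|$ have multiplicity at most $mP^n$ at every point. So Lemma \ref{lem.izumi} gives a constant $c$, depending only on Setup \ref{set.V}, such that
\begin{equation}\label{eq.smalllevel}
\chi(ft^m)\leq w(ft^m)=mm_0\kappa(w)+w(\dv f+mP)\leq cm\delta
\end{equation}
for all $0\neq f\in H^0(mP)$.

Now take a nonconstant $h\in\bigcap_iB_i$. Let $\Theta$ be its polar divisor on a birational model on which $h$ is a morphism, and put $m=\Theta\cdot P^{n-1}>0$. The polar divisor of $h$ on $V$ has degree $m$. Taking cones over its components, we see that it is dominated by a member of $|mP|$. So there is $f\neq0$ with $f,fh\in H^0(mP)$. For every $i$, the rank one module $f(\sO_{B_i}+\sO_{B_i}h)$ is an $i$-block of degree $m$, with $j=0$. Its level is $\Theta\cdot H^{n-1}$. This is at least $m$, because $\Theta$ is nef and $H\geq\rho^*P$. Thus $\chi(ft^m)\geq m$, which contradicts \eqref{eq.smalllevel} once $\delta<1/c$.
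\end{proof}

\begin{theorem}[Simple connectedness]\label{thm.fiber}
Let $(X,\Delta_X)$ be a KLT pair in characteristic $p\geq0$, and let $\phi\colon\tilde X\to X$ be a log resolution of $(X,\Delta_X,x)$.
\begin{enumerate}
\item Let $g\colon Y\to X$ be a Galois quasi-\'etale cover, and let $\tilde g\colon\tilde Y\to\tilde X$ be the normalization in $k(Y)$. If $\tilde g$ is \'etale over $\phi^{-1}(x)$, then $g$ is \'etale over $x$.
\item The fiber $\phi^{-1}(x)$ is simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p=0$, this follows from \cite{Tky03}. Let $p>0$; we may assume $d\geq2$.

For (a), shrink $X$ so that $\tilde g$ is \'etale. If $g$ is not \'etale at a point $y$ over $x$, then $y$ is fixed by a subgroup $G'$ of prime order. Near the image of $y$, the morphism $\tilde Y/G'\to Y/G'$ is again a log resolution as in Definition \ref{def.res}, of a KLT pair. So we may replace $X$ by $Y/G'$. Work in Setup \ref{set.V}. By Lemma \ref{lem.connected}, $V$ has a connected \'etale $G'$-cover. So does every normal variety $V'$ with a birational morphism to $V$. This contradicts Lemma \ref{lem.fujita} together with Propositions \ref{prop.positive} and \ref{prop.nocover}.

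For (b), take a connected Galois \'etale cover of $\phi^{-1}(x)$. By proper base change, it extends to an \'etale cover $\tilde Y\to\tilde X$ after replacing $X$ by an \'etale neighborhood of $x$. The Stein factorization $Y\to X$ of $\tilde Y\to X$ is quasi-\'etale and has a single point over $x$. By (a), it has degree one.
\end{proof}

\section{Strict Descent in Arbitrary Dimension}

\subsection{Non-liftable arcs}
Theorem \ref{thm.fiber}(a) takes the place of \cite[Lemma 3.4]{CRY}, which is where the restrictions on $d$, $p$ and $G$ arose. It remains to pass from ramification to arcs. Since $\tilde Y$ may be singular, we do so with the key lemma of Kerz--Schmidt \cite[Lemma 2.4]{KS10}. It states the following. Suppose that an \'etale Galois cover of prime degree of an open subset of a normal excellent local scheme ramifies along a boundary divisor. Then it ramifies on the normalization of some curve meeting that open subset.

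\begin{proposition}\label{prop.arcs}
With notation as in Theorem \ref{thm.fiber}, suppose that $g$ is not \'etale over $x$. Then $(J_\infty X)_x\setminus g_\infty(J_\infty Y)$ has positive measure.
\end{proposition}

\begin{proof}
By Theorem \ref{thm.fiber} and purity of the branch locus, some branch divisor of $\tilde g$ meets $\phi^{-1}(x)$. Choose a prime divisor of $\tilde Y$ over it, and a subgroup $G'$ of prime order of its inertia group. The image of that divisor in $\tilde Y/G'$ contains a closed point over $x$. Apply the key lemma to $\tilde Y\to\tilde Y/G'$ at this point, using the open subset over which $\phi$ is an isomorphism and $g$ is \'etale. We get an arc of $\tilde Y/G'$ over whose generic point the $G'$-torsor is nontrivial. Let $\gamma$ be its image in $\tilde X$. The $G$-torsor over the generic point of $\gamma$ is induced from that $G'$-torsor, so it has no section. Thus $\phi\circ\gamma$ passes through $x$ and does not lift to $Y$.

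By Greenberg's approximation theorem \cite{Gre66}, there is $m$ such that the $m$-jet of $\phi\circ\gamma$ does not lift either. The arcs of $\tilde X$ with the same $m$-jet as $\gamma$ form a cylinder of measure $\mathbb L^{-md}$. Its image in $J_\infty X$ consists of non-liftable arcs through $x$. It has positive measure by the change of variables formula.
\end{proof}

\subsection{Main result}

\begin{theorem}[Strict descent]\label{thm.descent}
Let $(X_0,\Delta_0)$ be a stringily KLT pair of any dimension and characteristic. For $i=1,2$, let $(X_i,\Delta_i)\to(X_0,\Delta_0)$ be Galois quasi-\'etale log-covers with groups $G_i$, and let $f\colon X_2\to X_1$ be a morphism over $X_0$. Suppose that $f$ is not \'etale over a closed point $x_1$ such that $(X_1,\Delta_1,x_1)$ has a log resolution. Then
\[
\Mst(X_1,\Delta_1)/G_1>\Mst(X_2,\Delta_2)/G_2.
\]
If moreover $G_2$ fixes a point $x_2$ over $x_1$, then
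\[
\Mst(X_1,\Delta_1)_{x_1}/G_1>\Mst(X_2,\Delta_2)_{x_2}/G_2.
\]
\end{theorem}

\begin{proof}
The pair $(X_1,\Delta_1)$ is KLT \cite[Remark 1.2]{CRY}, and $f$ is Galois and quasi-\'etale. By \cite[Corollary 2.12]{CRY}, both inequalities hold weakly, and they are strict once the arcs through $x_1$ that do not lift to $X_2$ have positive measure. This is Proposition \ref{prop.arcs}.
\end{proof}

The Main Theorem is the case $X_1=X_0$. The second inequality is the local form asked for in \cite[Problem 14.1]{Yas21}.

\begin{remark}
The KLT hypothesis in Theorem \ref{thm.fiber} and Proposition \ref{prop.arcs} cannot be relaxed to log canonicity. Cones over elliptic curves give counterexamples; see \cite[Example 3.11]{CRY}.
\end{remark}

\end{document}
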